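\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The critical exponents for Beurling primes]{Beurling's prime number theorem and Chebyshev bounds at the critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N80; Secondary 11M45, 40E05}
\keywords{Generalised primes, Chebyshev bounds, tauberian theorem, Laplace transforms.}

\begin{abstract}
We settle the borderline cases of two classical theorems on generalised primes. The prime number theorem holds if $N(x)=ax+o(x/\log^{3/2}x)$, whereas both Chebyshev bounds can fail if $N(x)=ax+o(x/\log x)$. More generally, we determine which regular weighted $L^p$-conditions on the remainder imply the prime number theorem, and which doubling majorants imply the Chebyshev bounds. The first result comes with rates of convergence.
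\end{abstract}
\maketitle

\section{Introduction}

A theorem of Beurling \cite{Be37} measures how much regularity of the integers is needed for the prime number theorem. A \emph{system of generalised primes} is an unbounded sequence $1<p_1\le p_2\le\dotsb$ of real numbers. Let $\pi(x)$ count these primes up to $x$, and let $N(x)$ count their finite products up to $x$, with multiplicity and including $1$. For a fixed $a>0$, the regularity of the integers is described by the remainder
\[
r(u)=e^{-u}N(e^u)-a,\qquad u\ge0 .
\]
Thus $r(u)=O(u^{-\gamma})$ means that $N(x)=ax+O(x/\log^\gamma x)$. The \emph{prime number theorem} is the relation $\pi(x)\sim x/\log x$. We refer to \cite{DZ16} for the general theory.

Beurling's result is the following. His counterexample was a continuous one, and it was made discrete by Diamond \cite{Di70}.

\begin{theorem}\label{beurling}
If $r(u)=O(u^{-\gamma})$ for some $\gamma>3/2$, then the prime number theorem holds. There is a system with $r(u)=O(u^{-3/2})$ for which it fails.
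\end{theorem}

Bateman and Diamond \cite{BD69} conjectured an $L^2$-version, which was proved by Kahane \cite{Ka97}.

\begin{theorem}\label{kahane}
If $\int_0^\infty u^2r(u)^2\,du<\infty$, then the prime number theorem holds.
\end{theorem}

This covers $r(u)=O(u^{-3/2}(\log u)^{-\beta})$ when $\beta>1/2$, but not when $0<\beta\le1/2$. For further extensions, in particular to averages of $N$, see \cite{Ka98}, \cite{SV12} and \cite{Zh15}.

There is a second critical exponent for the \emph{Chebyshev bounds}
\begin{equation}\label{cheb}
\liminf_{x\to\infty}\frac{\pi(x)\log x}{x}>0,\qquad
\limsup_{x\to\infty}\frac{\pi(x)\log x}{x}<\infty .
\end{equation}
It was located by Diamond \cite{Di73} and Hall \cite{Ha73}.

\begin{theorem}\label{diamond}
The condition $r(u)=O(u^{-\gamma})$ implies \eqref{cheb} if $\gamma>1$, and it does not imply \eqref{cheb} if $\gamma<1$.
\end{theorem}

Building on work of Zhang \cite{Zh87}, Vindas \cite{Vi12} proved that \eqref{cheb} holds if $r\in L^1$ and $r(u)=o(1/u)$; see also \cite{DZ13a} and \cite{TV26}. Integrability alone is not enough \cite{Ka98}, even if $r(u)=O(f(u)/u)$ with $f$ tending to infinity arbitrarily slowly \cite{DZ13b}. These counterexamples stop short of $r(u)=O(1/u)$.

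Two questions remain. Does $r(u)=o(u^{-3/2})$ imply the prime number theorem? Does the case $\gamma=1$, omitted from Theorem \ref{diamond}, imply the Chebyshev bounds? We have not found either of them answered in the literature. The purpose of this paper is to answer both.

\begin{theorem}\label{main}
\begin{enumerate}[\rm(a)]
\item If $N(x)=ax+o(x/\log^{3/2}x)$, then $\pi(x)\sim x/\log x$.
\item There is a system with $N(x)=ax+O\bigl(x/(\log x\log\log x)\bigr)$ for which both bounds in \eqref{cheb} fail.
\end{enumerate}
\end{theorem}

Each part is a special case of a necessary and sufficient condition. For regular weights $w$, the condition $wr\in L^p$ implies the prime number theorem if and only if it is \emph{not} satisfied by the function $u^{-3/2}$ (Theorem \ref{lp}). This contains Theorem \ref{kahane}, with a new proof. For decreasing doubling functions $\e$, the condition $r=O(\e)$ implies the Chebyshev bounds if and only if $\e$ is integrable (Theorem \ref{optimal}).

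We also obtain a power of $\log x$ as a saving in the prime number theorem for every $\gamma>3/2$ (Corollary \ref{corrates}). The recent estimate of Schlage-Puchta and Schwerdt \cite{SS26} requires $\gamma>2$.

The tauberian step draws on the $L^p$-tauberian theory of Batty, Borichev and Tomilov \cite{BBT}. They dominate the circular parts of Newman's contour \cite{Ne80} by a Poisson integral, and they let the frequency cut-off grow with time at a speed which makes the errors summable. We use the Poisson bound in Lemma \ref{poisson}, and the moving cut-off in Theorem \ref{rates}, where it is the radius of the contour.

In Proposition \ref{lower} we vary the degree of a non-negative trigonometric polynomial. The use of such polynomials here goes back to Beurling, and the harmonics of a zero are also central in \cite{Ka97} and \cite{Ka98}. A fixed degree gives lower bounds for $|\zeta(1+\sigma+it)|$ of order $\sigma^{1/2+\eta}$ with $\eta>0$, as in \cite{SS26}. A degree which grows with the scale gives $\sigma^{1/2}$ exactly. Our counterexample resembles that of \cite[Section 5]{BBT}, in which wave packets with controlled transforms are added along a rapidly increasing sequence.

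Section \ref{se2} contains notation and auxiliary estimates. The lower bound for $\zeta$ and the $L^p$-form of Beurling's theorem are proved in Section \ref{se3}, and rates are obtained in Section \ref{se4}. Section \ref{se5}, which is independent of Sections \ref{se3} and \ref{se4}, treats the Chebyshev bounds.

\section{Preliminaries}\label{se2}

We write $C$ and $c$ for positive constants which may vary from line to line. They may depend on the system unless we call them absolute. Let $H$ be the characteristic function of $\R_+=[0,\infty)$, and $\delta_0$ the unit mass at $0$. Functions on $\R_+$ are extended by zero to $\R$. We put $\wh g(z)=\int_\R e^{-zu}g(u)\,du$, so that $\wh g(it)$ is the Fourier transform. For a locally finite measure $\mu$ on $\R_+$, let $\exp^*\mu=\sum_{n\ge0}\mu^{*n}/n!$.

As usual, $\Pi(x)=\sum_{k\ge1}\pi(x^{1/k})/k$ and $\psi(x)=\int_1^x\log y\,d\Pi(y)$. Set
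\[
d\varpi(u)=e^{-u}\,d\Pi(e^u),\qquad \Delta(u)=e^{-u}\psi(e^u)-1,\qquad u\ge0 .
\]
Then $e^{-u}\,dN(e^u)=\exp^*\varpi$, and the prime number theorem is equivalent to $\Delta(u)\to0$.

Until the end of Section \ref{se4} we assume that $r\in L^1(\R_+)$. For $\Re z>0$, the zeta function of the system is given by
\begin{equation}\label{Z}
Z(z):=\zeta(1+z)=\exp\int_0^\infty e^{-zu}\,d\varpi(u)=(1+z)\Bigl(\frac az+\wh r(z)\Bigr).
\end{equation}
The function $F(z)=zZ(z)=(1+z)(a+z\wh r(z))$ is continuous for $\Re z\ge0$, and $F(0)=a$. Since $\wh\Delta(z)=-Z'(z)/((1+z)Z(z))-1/z$, we have
\begin{equation}\label{Deltahat}
\wh\Delta(z)=-\wh E(z)-\frac{\wh r(z)+z\,\wh r\,'(z)}{F(z)},\qquad E(u):=(1+u)e^{-u}H(u).
\end{equation}
The size of $r$ at scale $U\ge1$ will be measured by
\[
Q(U)=\frac1U+\int_0^\infty\min(1,u/U)\,|r(u)|\,du .
\]

\begin{lemma}\label{basic}
There exist $t_*\in(0,1]$ and $C_0\ge3$ such that the following hold for $0\le\sigma,\sigma'\le1$.
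\begin{enumerate}[\rm(a)]
\item $F(\sigma)\le C_0$, and $|F(\sigma+it)|\ge1/C_0$ for $|t|\le t_*$.
\item $|Z(\sigma+it)|\le C_0(1+|t|)$ for $|t|\ge t_*$.
\item $|Z(\sigma+it)-Z(\sigma'+it)|\le C_0(1+|t|)Q(U)$ for $|t|\ge t_*$ and $\sigma,\sigma'\le1/U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $F$ is continuous, and positive on $[0,1]$. The other parts follow from \eqref{Z} and the inequality $|e^{-\sigma u}-e^{-\sigma'u}|\le\min(1,u/U)$.
\end{proof}

The next polynomials are Fej\'er's.

\begin{lemma}\label{fejer}
For each $n\ge1$ there is a non-negative polynomial $P_n(\theta)=1+\sum_{j=1}^na_{j,n}\cos j\theta$ with
\[
0\le a_{j,n}\le2,\qquad 2-a_{j,n}\le10j^2/n^2 .
\]
\end{lemma}

\begin{proof}
Let $x_k=\sin\frac{\pi(k+1)}{n+2}$ for $0\le k\le n$, and $x_k=0$ otherwise. Put $P_n(\theta)=|\sum x_ke^{ik\theta}|^2/\sum x_k^2$. Then $a_{j,n}\ge0$, and
\[
2-a_{j,n}=\frac{\sum_k(x_{k+j}-x_k)^2}{\sum_kx_k^2}\le j^2(2-a_{1,n})
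\]
by the triangle inequality in $\ell^2$. Since $x_{k-1}+x_{k+1}=2x_k\cos\frac\pi{n+2}$ for $0\le k\le n$, we have $a_{1,n}=2\cos\frac\pi{n+2}$.
\end{proof}

Finally, let $k_0,k_1,k_2$ be the functions whose Fourier transforms are
\[
(1-t^2)_+,\qquad (1-|t|)_+^2,\qquad it(1-|t|)_+^2,
\]
and put $k_{j,T}(u)=Tk_j(Tu)$. Two integrations by parts show that $|k_j(u)|\le C/(1+u^2)$. Moreover $k_2=k_1'$ and
\begin{equation}\label{k1}
k_1(u)=\frac{2(u-\sin u)}{\pi u^3}\ge\frac c{1+u^2}.
\end{equation}

\begin{lemma}\label{poisson}
Let $0<\sigma\le1$ and $f(u)=e^{-\sigma u}\Delta(u)$. There is an absolute constant $C$ such that
\[
|f(v)|\le\frac CT+C\sum_{j=0}^2|(k_{j,T}*f)(v)|,\qquad v\ge1,\ T\ge1 .
\]
\end{lemma}

\begin{proof}
The function $f$ is integrable and of bounded variation, and $f=H*df$. Differentiation in $x$ shows that $(H*k_0)(x)$ equals
\[
\frac1{2\pi i}\int(1+z^2)e^{zx}\,\frac{dz}z
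\]
taken over the right half of the unit circle. The integral over the whole circle is $1$. Using the half on which $\Re(zx)\le0$, we get, as in \cite[Lemma 3.1]{BBT},
\[
|H(x)-(H*k_0)(x)|\le\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-|x|\cos\theta}\cos\theta\,d\theta\le\frac C{1+x^2}.
\]
Thus the error in smoothing is dominated by a Poisson integral of $|df|$, and by \eqref{k1},
\begin{equation}\label{pois}
|f(v)-(k_{0,T}*f)(v)|\le C\int\frac{|df|(u)}{1+T^2(v-u)^2}\le\frac CT\,(k_{1,T}*|df|)(v).
\end{equation}

Let $\Psi(u)=e^{-(1+\sigma)u}\psi(e^u)=f(u)+e^{-\sigma u}H(u)$. Then $0\le\Psi\le f+1$, and $d\Psi\ge-2\Psi\,du$ because $\psi$ is non-decreasing. Hence $df\ge-\nu$, where $\nu=\delta_0+2(f+1)\,du\ge0$. It follows that $|df|\le df+2\nu$, and so
\[
(k_{1,T}*|df|)(v)\le T(k_{2,T}*f)(v)+2k_{1,T}(v)+4(k_{1,T}*f)(v)+4 .
\]
Since $k_{1,T}(v)\le C$ for $v,T\ge1$, the claim follows from \eqref{pois}.
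\end{proof}

\section{Beurling's theorem in the $L^p$-setting}\label{se3}

The main step is a lower bound for $Z$ with the exact exponent $1/2$.

\begin{proposition}\label{lower}
Assume that $Q(U)\le KU^{-\delta}$ for $U\ge1$, where $K,\delta>0$. Then there exist $A>0$, depending only on $\delta$, and $c>0$ such that
\[
|Z(\sigma+it)|\ge c\,\sigma^{1/2}(1+|t|)^{-A},\qquad 0<\sigma\le1,\ t\in\R .
\]
\end{proposition}

\begin{proof}
For $|t|\le t_*$ this follows from Lemma \ref{basic}(a). Fix $t$ with $|t|\ge t_*$, and put
\[
\tau=\log\bigl(C_0(1+K)(1+|t|)\bigr)\ge1 .
\]
For $j\ge0$ and $U\ge1$, let
\[
\ell_j(U)=\log|Z(1/U+ijt)|=\int_0^\infty e^{-u/U}\cos(jtu)\,d\varpi(u).
\]
Since $\varpi\ge0$, Lemma \ref{basic} gives, for $j\ge1$ and $1\le U\le V$,
\begin{gather}
|\ell_j(V)|\le\ell_0(V)\le\tau+\log V,\qquad |\ell_j(V)-\ell_j(U)|\le\ell_0(V),\label{l1}\\
\ell_j(V)\le\tau+\log j,\label{l2}\\
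|Z(1/U+ijt)-Z(1/V+ijt)|\le je^\tau U^{-\delta}.\label{l3}
\end{gather}

Let $D=\ell_0+2\ell_1$. We claim that there is $\xi_0\ge2$, depending only on $\delta$, such that
\begin{equation}\label{step}
D(V)\ge\min(D(U),0)-31\,\tau\xi^{-1/3}
\end{equation}
whenever $U=e^{\xi\tau}$, $\xi\ge\xi_0$ and $U\le V\le U^2$. To prove this, put $n=\lceil\xi^{2/3}\rceil$. Note that $\ell_0(V)\le3\xi\tau$. There are two cases.

Suppose first that $\ell_l(V)\le-\delta\xi\tau/2$ for some $l$ with $2\le l\le n$. By Lemma \ref{fejer}, $a_{l,4n}\ge1$ and $2-a_{1,4n}\le n^{-2}$. Using \eqref{l1} for $j=1$, and \eqref{l2} for $j\ne1,l$, we obtain
\begin{align*}
0&\le\int_0^\infty e^{-u/V}P_{4n}(tu)\,d\varpi(u)=\ell_0(V)+\sum_{j=1}^{4n}a_{j,4n}\ell_j(V)\\
&\le D(V)+\tau\Bigl(\frac{3\xi}{n^2}+8n(1+\log4n)-\frac{\delta\xi}2\Bigr).
\end{align*}
The bracket is negative if $\xi_0$ is large. Hence $D(V)\ge0$, and \eqref{step} holds.

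Suppose now that $|Z(1/V+ijt)|>U^{-\delta/2}$ for all $j$ with $2\le j\le n$. If $\xi_0$ is large, then $ne^\tau\le U^{\delta/4}$. For these $j$, \eqref{l3} yields
\[
\Bigl|\frac{Z(1/U+ijt)}{Z(1/V+ijt)}-1\Bigr|\le U^{-\delta/4}\le e^{-\delta\xi/4}\le\frac12,
\]
and so $\ell_j(V)-\ell_j(U)\le2e^{-\delta\xi/4}$. Therefore
\begin{align*}
0&\le\int_0^\infty\bigl(e^{-u/V}-e^{-u/U}\bigr)P_n(tu)\,d\varpi(u)\\
&\le D(V)-D(U)+\frac{10}{n^2}\cdot3\xi\tau+4ne^{-\delta\xi/4}\\
&\le D(V)-D(U)+31\,\tau\xi^{-1/3},
\end{align*}
again for large $\xi_0$. This proves \eqref{step}.

Let $U_m=\exp(2^m\xi_0\tau)$. For $1\le U\le U_0$, \eqref{l1} gives $D(U)\ge-\ell_0(U)\ge-(\xi_0+1)\tau$. Applying \eqref{step} with $U=U_0,U_1,\dots$ in turn, we find that for every $V\ge1$,
\[
D(V)\ge-\tau\Bigl(\xi_0+1+31\sum_{m\ge0}(2^m\xi_0)^{-1/3}\Bigr)=:-2A\tau .
\]
Thus $Z(\sigma)|Z(\sigma+it)|^2\ge e^{-2A\tau}$ for $0<\sigma\le1$. It remains to use $Z(\sigma)\le C_0/\sigma$.
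\end{proof}

The passage from non-vanishing of $Z$ to the prime number theorem by Wiener's lemma is known; see \cite{DV17} and \cite{DZ16}. We need it in a form which also gives rates. Fix a Schwartz function $\chi$ with $\wh\chi(it)=1$ for $|t|\le1$ and $\wh\chi(it)=0$ for $|t|\ge2$. Put $\chi_T(u)=T\chi(Tu)$ and $r_1(u)=ur(u)$.

\begin{lemma}\label{wiener}
Assume that $\sup_{u}\int_u^{u+1}|r_1|<\infty$, that $T\ge1$, and that $F(it)\ne0$ for $|t|\le2T$. Then there exists $m\in L^1(\R)$ such that $\wh m(it)=\wh\chi_T(it)/F(it)$ for $|t|\le2T$ and $\wh m(it)=0$ otherwise. With $q=\chi_T*r-\chi_T'*r_1$ and an absolute constant $C$, one has
\begin{equation}\label{tauber}
|\Delta(v)|\le\frac CT+C\sum_{j=0}^2\bigl|\bigl(k_{j,T}*(E+m*q)\bigr)(v)\bigr|,\qquad v\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $g_\sigma(u)=e^{-\sigma u}g(u)$. Consider the Banach algebra of restrictions to $[-2T,2T]$ of Fourier transforms of integrable functions. It contains the polynomials, and by Wiener's lemma its elements without zeros are invertible. Since $r_\sigma\to r$ in $L^1$, we have $F(\sigma+i\cdot)\to F(i\cdot)$ in this algebra as $\sigma\to0+$. Inversion is continuous, so $m$ exists and is the limit in $L^1$ of functions $m^\sigma$ with Fourier transforms $\wh\chi_T(it)/F(\sigma+it)$. Put
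\[
q^\sigma=\chi_T*r_\sigma-(\sigma\chi_T+\chi_T')*(r_1)_\sigma .
\]
Comparing Fourier transforms on $[-T,T]$, we obtain from \eqref{Deltahat} that
\[
k_{j,T}*\Delta_\sigma=-k_{j,T}*(E_\sigma+m^\sigma*q^\sigma).
\]
The assumption on $r_1$ implies that the functions $q^\sigma$ are uniformly bounded and converge pointwise to $q$. Now apply Lemma \ref{poisson} and let $\sigma\to0+$.
\end{proof}

\begin{theorem}\label{general}
Assume that $Q(U)=O(U^{-\delta})$ for some $\delta>0$, that $\int_u^{u+1}|r|=o(1/u)$, and that
\begin{equation}\label{liminf}
\liminf_{U\to\infty}U^{1/2}Q(U)=0 .
\end{equation}
Then the prime number theorem holds.
\end{theorem}

\begin{proof}
Suppose that $F(it)=0$ for some real $t$. Then $|t|>t_*$ and $Z(it)=0$. By Proposition \ref{lower} and Lemma \ref{basic}(c),
\[
cU^{-1/2}\le|Z(1/U+it)|\le CQ(U),\qquad U\ge1,
\]
with constants depending on $t$. This contradicts \eqref{liminf}.

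Hence Lemma \ref{wiener} applies for every $T\ge1$. The second assumption gives $q\in C_0(\R)$, so the sum in \eqref{tauber} tends to $0$ as $v\to\infty$. Thus $\limsup_{v\to\infty}|\Delta(v)|\le C/T$ for every $T$.
\end{proof}

If $r(u)=o(u^{-3/2})$, then $Q(U)=o(U^{-1/2})$, and Theorem \ref{main}(a) follows. The next result shows that, within a natural class of weights, the example in Theorem \ref{beurling} is the only obstruction.

\begin{theorem}\label{lp}
Let $1<p\le\infty$ and $w:[1,\infty)\to(0,\infty)$. Assume that $w(u)u^{-\alpha}$ is non-decreasing and $w(u)u^{-\beta}$ is non-increasing, where
\[
1\le\alpha\le\beta,\qquad 1-\frac1p<\alpha,\qquad \beta<2-\frac1p .
\]
Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item the prime number theorem holds for every system with $wr\in L^p(1,\infty)$;
\item the function $u\mapsto w(u)u^{-3/2}$ does not belong to $L^p(1,\infty)$.
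\end{enumerate}
\end{theorem}

\begin{proof}
If (ii) fails, then the example in Theorem \ref{beurling} shows that (i) fails.

Assume (ii), and let $wr\in L^p(1,\infty)$. If $p<\infty$, then $r_1\in L^p$, and H\"older's inequality gives $Q(U)=O(U^{-1/p})$ and $\int_u^{u+1}|r|=o(1/u)$. If $p=\infty$, then $r(u)=O(u^{-\alpha})$ with $1<\alpha<2$, so $Q(U)=O(U^{1-\alpha})$. In both cases the first two assumptions of Theorem \ref{general} hold.

Let $G=w|r|$ on $[1,\infty)$ and $G=0$ elsewhere. Put $\vartheta(x)=x^{1-\beta}$ for $0<x\le1$ and $\vartheta(x)=x^{-\alpha}$ for $x>1$. The assumptions on $w$ give
\[
\frac{w(U)Q(U)}U\le CU^{\beta-2}+\int_0^\infty\vartheta(x)G(Ux)\,dx,\qquad U\ge1 .
\]
The first term is in $L^p(1,\infty)$. By Minkowski's inequality, the second has norm at most $\|G\|_p\int_0^\infty\vartheta(x)x^{-1/p}\,dx<\infty$. If \eqref{liminf} failed, we would have $Q(U)\ge cU^{-1/2}$ for all $U\ge1$, contrary to (ii). So Theorem \ref{general} applies.
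\end{proof}

\begin{example}
The choice $p=2$, $w(u)=u$ is Theorem \ref{kahane}. For $2<p<\infty$, the condition
\[
\int_2^\infty|r(u)|^p\,u^{3p/2-1}(\log u)^{-s}\,du<\infty
\]
implies the prime number theorem if and only if $s\le1$. (Changing $w$ on a bounded interval has no effect.) For $p=\infty$ and $\e=1/w$, the condition $r=O(\e)$ implies the prime number theorem if and only if $\liminf_{u\to\infty}u^{3/2}\e(u)=0$.
\end{example}

\section{Prime number theorems with rates}\label{se4}

In the proof of Theorem \ref{general} the radius $T$ was fixed while $v\to\infty$. Since the bound in Proposition \ref{lower} is polynomial in $t$, we may instead let $T$ grow with $v$.

\begin{theorem}\label{rates}
There is an absolute constant $\kappa>0$ with the following property. If $r(u)=O(u^{-3/2})$, then
\[
|\Delta(v)|\le C\bigl(U^{1/2}Q(U)\bigr)^\kappa,\qquad 1\le U\le v^\kappa .
\]
\end{theorem}

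\begin{proof}
Put $s=U^{1/2}Q(U)$, so that $U^{-1/2}\le s\le C$. Proposition \ref{lower} applies with $\delta=1/2$, and then $A$ is absolute. Let
\[
T=c_1s^{-1/(A+1)},
\]
where $c_1\in(0,1)$ is a small constant depending on the system. If $T<1$, then $s\ge c$, and the claim holds because $\Delta$ is bounded, by Theorem \ref{diamond}. So assume that $T\ge1$, and note that $T\le U^{1/2}$. Below, $B$ denotes absolute constants.

For $t_*\le|t|\le2T$, Proposition \ref{lower} and Lemma \ref{basic}(c) give
\[
|Z(it)|\ge cU^{-1/2}(3T)^{-A}-3C_0TQ(U)=U^{-1/2}T^{-A}\bigl(3^{-A}c-3C_0c_1^{A+1}\bigr).
\]
We fix $c_1$ so that the last bracket is positive. Together with Lemma \ref{basic}(a), this shows that $|F(it)|\ge cU^{-B}$ for $|t|\le2T$.

Let $m$ be as in Lemma \ref{wiener}. Then $|\wh m(it)|\le CU^B$. From the formula for $F$ and the Lipschitz bound for $\wh\chi_T$ we get
\[
|\wh m(it)-\wh m(it')|\le CU^B\bigl(\min(1,|t-t'|)+|\wh r(it)-\wh r(it')|\bigr)
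\]
for $|t|\le2T$ and $t'\in\R$. Plancherel's theorem gives, for $g\in L^2(\R)$,
\[
\int_\R|u|^{3/2}|g(u)|^2\,du=c\iint_{\R^2}\frac{|\wh g(it)-\wh g(it')|^2}{|t-t'|^{5/2}}\,dt\,dt' .
\]
This is finite for $g=r$. Applying it to $g=m$, we find that
\[
\int_\R(1+|u|)^{3/2}|m(u)|^2\,du\le CU^B .
\]
By the Cauchy--Schwarz inequality, $\int(1+|u|)^{1/8}|m(u)|\,du\le CU^B$. Moreover,
\[
|q(u)|\le CT(1+|u|)^{-1/8},\qquad \int_\R(1+|u|)^{1/8}|k_{j,T}(u)|\,du\le C .
\]
Since the weight $(1+|u|)^{1/8}$ is submultiplicative, \eqref{tauber} yields
\[
|\Delta(v)|\le\frac CT+CU^Bv^{-1/8}.
\]
With this value of $B$, take $\kappa=\min\bigl(\frac1{A+1},\frac1{8B+4}\bigr)$. For $U\le v^\kappa$ we have $U^Bv^{-1/8}\le U^{-1/2}\le s$. As $s$ is bounded, both terms are at most $Cs^\kappa$.
\end{proof}

Taking $U=v^\kappa$, we obtain the following. We make no claim that the exponents are optimal.

\begin{corollary}\label{corrates}
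Let $\kappa$ be as in Theorem \ref{rates}.
\begin{enumerate}[\rm(a)]
\item If $r(u)=O(u^{-\gamma})$, where $3/2<\gamma<2$, then
\[
\psi(x)=x+O\bigl(x(\log x)^{-\kappa^2(\gamma-3/2)}\bigr).
\]
\item If $r(u)=O(u^{-3/2}(\log u)^{-\beta})$, where $\beta>0$, then
\[
\psi(x)=x+O\bigl(x(\log\log x)^{-\kappa\beta}\bigr).
\]
\end{enumerate}
\end{corollary}

\section{Optimality for Chebyshev bounds}\label{se5}

In this section $\e:\R_+\to(0,\infty)$ is non-increasing and \emph{doubling}, that is, $\e(2u)\ge c\,\e(u)$ for $u\ge0$. Then there is an integer $d\ge1$ such that
\begin{equation}\label{doubling}
\e(u)\le C\Bigl(\frac{1+v}{1+u}\Bigr)^d\e(v),\qquad 0\le u\le v .
\end{equation}
In particular $\e(v)\ge c(1+v)^{-d}$, and for every measure $\mu$ on $\R_+$,
\begin{equation}\label{conv}
(\e*|\mu|)(u)\le C\e(u)\int_0^\infty(1+y)^d\,d|\mu|(y).
\end{equation}

\begin{theorem}\label{optimal}
If $\int_0^\infty\e<\infty$, then every system with $r=O(\e)$ satisfies \eqref{cheb}. If $\int_0^\infty\e=\infty$, then there is a system with $r=O(\e)$ such that
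\[
\liminf_{x\to\infty}\frac{\pi(x)\log x}x=0,\qquad \limsup_{x\to\infty}\frac{\pi(x)\log x}x=\infty .
\]
\end{theorem}

The first statement is known. Indeed, it has $r\in L^1$ and $r(u)=o(1/u)$, so the theorem of Vindas quoted in the Introduction applies. The second statement gives Theorem \ref{main}(b) on taking $\e(u)=1/((1+u)\log(e+u))$.

The construction has two stages. A long sequence of small wave packets first makes the zeta function very small at finitely many frequencies. A large perturbation of the primes at those frequencies then has almost no effect on the integers. This is carried out in the next proposition.

\begin{proposition}\label{block}
Assume that $\int_0^\infty\e=\infty$. Let $J\ge2$ be an integer, and let $\eta,u_0>0$. There is a real function $h\in C_c^\infty(u_0,\infty)$ such that the functions
\[
\Lambda(u)=1-e^{-u}+uh(u),\qquad g(u)=(\exp^*h)([0,u])-1,\qquad u\ge0,
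\]
have the following properties:
\begin{enumerate}[\rm(a)]
\item $0\le\Lambda\le J+1$, and $\int_{2^k}^{2^{k+1}}|h|\le3$ for every integer $k$;
\item $|g|+|g'|\le\eta\e$;
\item for some $u_1\ge\max(u_0,\pi J)$ one has $\Lambda\ge J/4$ on $[u_1,u_1+1]$, and $\Lambda\le4/J$ on $[u_1+\pi J/2,u_1+\pi J]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\omega\in C_c^\infty(1,2)$ with $0\le\omega\le1$ and $\omega=1$ on $[4/3,5/3]$. Put $\varphi(x)=\omega(x)/x$ and $\theta=\int\varphi\in(0,1)$. Throughout, $j$ runs over the integers with $0<|j|<J$, and $t_j=j/J$. Constants in this proof depend only on $J$, $\e$ and $\omega$.

We shall choose integers $0\le k'\le k''$ and numbers $c_{j,k}=c_{-j,k}\in[-1,1]$ for $k'\le k\le k''$. Given these, let
\[
f_k(u)=2^{-k}\varphi(2^{-k}u)\sum_jc_{j,k}\frac{e^{it_ju}}{it_j},\qquad h_k=f_k',\qquad h=\sum_{k=k'}^{k''}h_k .
\]
The function $h_k$ is real and supported in $(2^k,2^{k+1})$, and
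\begin{gather}
uh_k(u)=\omega(2^{-k}u)\sum_jc_{j,k}e^{it_ju}+O(2^{-k}),\label{uh}\\
\wh f_k(it)=\sum_j\frac{c_{j,k}}{it_j}\,\wh\varphi\bigl(i2^k(t-t_j)\bigr).\label{fhat}
\end{gather}
In particular,
\begin{equation}\label{hk}
\|h_k\|_{L^1}\le C,\qquad \wh h_k(it_j)=\theta c_{j,k}+O(2^{-k}).
\end{equation}

Let $k'$ be large and $\eta_1>0$ small. Start with $y_{k'}=1$. When $y_k$ has been defined, put
\[
b_k=\eta_12^k\e(2^k)/y_k .
\]
If $b_k\le1/(4J)$, set $c_{j,k}=-b_k$ for all $j$ and $y_{k+1}=y_ke^{-\theta b_k}$, and continue. Otherwise stop, and set
\[
k''=k,\qquad c_{j,k''}=(1-1/J)(1-|j|/J).
\]
The process does stop. For if not, then
\[
y_k-y_{k+1}\ge\tfrac12\theta b_ky_k=\tfrac12\theta\eta_12^k\e(2^k)
\]
for all $k\ge k'$, which is impossible since $\sum2^k\e(2^k)=\infty$. For $k'\le k\le k''$ and all $j$, the construction gives
\begin{equation}\label{yk}
y_k=\exp\Bigl(\theta\sum_{k'\le l<k}c_{j,l}\Bigr),\qquad y_k|c_{j,k}|\le4J\eta_12^k\e(2^k).
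\end{equation}

We first prove (b). Let $h_{<k}=\sum_{k'\le l<k}h_l$. Then $g=\sum_kg_k$, where
\[
g_k=H*\bigl(\exp^*(h_{<k}+h_k)-\exp^*h_{<k}\bigr)=f_k*\int_0^1\exp^*(h_{<k}+sh_k)\,ds .
\]
The function $g_k$ vanishes for $u\le2^k$. If $S_s(t)$ denotes the Fourier transform of $h_{<k}+sh_k$, then
\begin{equation}\label{ghat}
\wh g_k(it)=\wh f_k(it)\int_0^1e^{S_s(t)}\,ds .
\end{equation}
By \eqref{hk} and the location of the supports,
\[
|S_s^{(n)}(t)|\le C2^{kn}\quad(1\le n\le d+1),\qquad
|\wh h_l(it)-\wh h_l(it_j)|\le C\min(1,2^l|t-t_j|).
\]
Summing the second estimate over $l\le k$, and using \eqref{hk} and \eqref{yk}, we obtain for every $j$ that
\[
\Re S_s(t)\le\log y_k+C\log(2+2^k|t-t_j|).
\]
Insert \eqref{fhat} into \eqref{ghat}. Since $\wh\varphi(i\cdot)$ is a Schwartz function, the derivatives of order $d+1$ of $\wh g_k(it)$ and of $it\,\wh g_k(it)$ are bounded in modulus by
\[
C\,2^{k(d+1)}\sum_jy_k|c_{j,k}|\,(1+2^k|t-t_j|)^{-2}.
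\]
Fourier inversion, \eqref{yk} and \eqref{doubling} now give, for $u\ge2^k$,
\[
|g_k(u)|+|g_k'(u)|\le C\eta_1\e(2^k)\Bigl(\frac{2^k}u\Bigr)^{d+1}\le C\eta_1\e(u)\,\frac{2^k}u .
\]
Summing over $k$ with $2^k\le u$, we get $|g|+|g'|\le C\eta_1\e$, where $C$ does not depend on $k'$ or $\eta_1$. So (b) holds if $\eta_1$ is small enough.

For $k<k''$, \eqref{uh} gives $|uh_k(u)|\le\frac12+O(2^{-k})$. On $[2^{k''},2^{k''+1}]$ it gives
\[
\Lambda(u)=1-\omega(2^{-k''}u)+\omega(2^{-k''}u)\Phi(u)+O(2^{-k''}),
\]
where, by the formula for the Fej\'er kernel,
\[
\Phi(u)=\frac1J+\Bigl(1-\frac1J\Bigr)\frac{\sin^2(u/2)}{J\sin^2(u/2J)} .
\]
The function $\Phi$ has period $2\pi J$, mean value $1$, and values in $[1/J,J]$. Hence (a) holds if $k'$ is large enough. Moreover, $\Phi\ge J/4+1/J$ on $[0,1]$ and $\Phi\le3/J$ on $[\pi J/2,\pi J]$. For large $k'$ there is a multiple $u_1$ of $2\pi J$ such that $\omega(2^{-k''}u)=1$ on $[u_1,u_1+\pi J]$. This gives (c).
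\end{proof}

\begin{proof}[Proof of Theorem \rm\ref{optimal}]
Assume that $\int_0^\infty\e=\infty$. For $J=2,3,\dots$ in turn, choose $h^{(J)}$ and $g^{(J)}$ as in Proposition \ref{block}. Take $u_0\ge J$ so large that $u_0/2$ lies to the right of the supports and intervals chosen earlier. The measure $\Theta_J=\exp^*\sum_{2\le n<J}h^{(n)}$ has finite moments of all orders. So, by \eqref{conv}, we can take $\eta$ so small that
\[
|\Theta_J*g^{(J)}|+|(\Theta_J*g^{(J)})'|\le2^{-J}\e .
\]
Let $h=\sum_Jh^{(J)}$. Then $H*\exp^*h=H+\rho$, where $\rho=\sum_J\Theta_J*g^{(J)}$ is smooth, vanishes for $u\le0$, and satisfies $|\rho|+|\rho'|\le\e$.

Define
\[
d\varpi_c(u)=\Bigl(\frac{1-e^{-u}}u+h(u)\Bigr)du,\qquad \Pi_c(x)=\int_0^{\log x}e^u\,d\varpi_c(u).
\]
By (a), the density of $\varpi_c$ lies between $0$ and $2$, and $\varpi_c([0,u])\le C\log(2+u)$. The measure $u^{-1}(1-e^{-u})\,du$ has Laplace transform $\log(1+1/z)$. Hence, with $e_1(u)=e^{-u}H(u)$,
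\begin{equation}\label{cont}
e_1*\exp^*\varpi_c=H*\exp^*h=H+\rho .
\end{equation}

Let $u_1$ be the point given by (c) at stage $J$. At $v=u_1+1$ we have $\Pi_c(e^v)\ge cJe^v/v$. At $v=u_1+\pi J$, properties (a) and (c) give
\[
\Pi_c(e^v)\le C\Bigl(\frac1J+Je^{-\pi J/2}\Bigr)\frac{e^v}v .
\]
Here $c$ and $C$ are absolute. Following \cite{Di70}, let $p_n$ be the least $x$ with $\Pi_c(x)=n$. For this system $\pi(x)=\lfloor\Pi_c(x)\rfloor$, so both bounds in \eqref{cheb} fail.

It remains to show that $r=O(\e)$. Since $\pi(x)\le2x$, we have $\Pi(x)-\Pi_c(x)=O(x^{1/2})$. Integration by parts shows that the measure $\lambda=\varpi-\varpi_c$ satisfies
\[
|\lambda((u,u'])|\le Ce^{-u/2}\quad(0\le u<u'),\qquad |\lambda|([0,u])\le C_1\log(2+u).
\]
Let $a=\exp\bigl(\lim_{u\to\infty}\lambda([0,u])\bigr)>0$ and $R=H*\exp^*\lambda$. We claim that
\begin{equation}\label{R}
R(v)=a+O\bigl(e^{-\sqrt v/3}\bigr).
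\end{equation}

Fix $v\ge1$ and put $y=\sqrt v$. Let $\lambda_1$ and $\lambda_2$ be the restrictions of $\lambda$ to $[0,y]$ and $(y,v]$. On $[0,v]$ we have
\[
\exp^*\lambda=\exp^*\lambda_1+\lambda_2*\int_0^1\exp^*(\lambda_1+s\lambda_2)\,ds .
\]
The integral is a measure of norm at most $(2+v)^{C_1}$, and $|H*\lambda_2|\le Ce^{-y/2}$. So the second term contributes $O(v^{C_1}e^{-y/2})$ to $R(v)$. The first term has total mass $e^{\lambda([0,y])}=a+O(e^{-y/2})$, and its variation on $(v,\infty)$ is at most
\[
e^{-v/y}\exp\int_0^ye^{u/y}\,d|\lambda|(u)\le e^{-y}(2+y)^{eC_1}.
\]
This proves \eqref{R}.

Finally, by \eqref{cont}, the function $e^{-u}N(e^u)$ equals
\[
e_1*\exp^*\varpi=(H+\rho)*\exp^*\lambda=R+\rho'*R .
\]
Writing $R_0=R-aH$, we obtain $r=R_0+a\rho+\rho'*R_0$. Each of these terms is $O(\e)$, by \eqref{R}, \eqref{doubling} and \eqref{conv}.
\end{proof}

\end{document}
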